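\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\epsilon}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\supp}{\operatorname{supp}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\calY{\mathcal{Y}}
\def\lb{\bar\lambda}

\begin{document}

\title{Ryser's conjecture up to bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryser's conjecture asserts that every Latin square of odd order has a set of cells meeting each row, column, and symbol exactly once. We prove that there is an absolute constant $k_0$ such that, for all $k\ge k_0$, every Latin square of odd order has a multiset of cells meeting each row, column, and symbol exactly $k$ times. The proof uses absorption to reduce the problem to a Hall--Paige-type condition in an abelian group attached to the square, and additive combinatorics to show that this condition can be met.
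\end{abstract}

\maketitle

\section{Introduction}

A \emph{transversal} of a Latin square is a set of cells meeting each row, column, and symbol exactly once. For example, the diagonal is a transversal of the addition table of $\Z/n\Z$ when $n$ is odd. When $n$ is even this table has no transversal, because the sum of all the elements of the group is not zero.

For group tables such sums are the only obstruction. This was conjectured by Hall and Paige~\cite{hp} and proved by Wilcox, Evans, and Bray~\cite{wilcox,evans,bray}, and Eberhard, Manners, and Mrazovi\'c~\cite{EMM} found the number of transversals asymptotically. For general Latin squares the central problem is the following.

\begin{conjecture}[Ryser~\cite{ryser}]\label{ryser}
Every Latin square of odd order has a transversal.
\end{conjecture}

Transversals are known to exist in almost all Latin squares~\cite{kwan} and in quasirandom ones~\cite{EMM2}. For an arbitrary square of large order $n$, Keevash, Pokrovskiy, Sudakov, and Yepremyan~\cite{KPSY} found a partial transversal with $n-O(\log n/\log\log n)$ cells, and Montgomery~\cite{montgomery} found one with $n-1$ cells. None of these results depends on the parity of $n$. To cover the last row, column, and symbol of an arbitrary square one has to use that $n$ is odd.

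In this paper we show how to do so if a bounded multiplicity is allowed. A \emph{$k$-multiplex}~\cite{taranenko} is a multiset of cells meeting each row, column, and symbol exactly $k$ times. Thus a $1$-multiplex is a transversal. The obstruction above rules out a $k$-multiplex in the table of $\Z/2m\Z$ for every odd $k$, so the parity problem is fully present for each odd $k$.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that every Latin square of odd order has a $k$-multiplex for every $k\ge k_0$.
\end{theorem}

This falls short of Conjecture~\ref{ryser}, which is the assertion that one can take $k_0=1$. Our constant is effective but very large.

\subsection{Other relaxations}

A $k$-multiplex without repeated cells is a \emph{$k$-plex}. Conjectures of Rodney and Wanless predict that a square of odd order $n$ has a $k$-plex for every $k\le n$ (see~\cite{wanless} and~\cite[Conjecture~13]{CM}). Our argument does repeat cells, and we make no claim about plexes.

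Pula~\cite{pula} allowed negative multiplicities as well. Give weight $3-n$ to one cell and weight $1$ to every other cell sharing its row, column, or symbol. Then every row, column, and symbol has weight $2$. Since the whole square is an $n$-plex, it follows that for odd $n$ there is an integer weighting with all these sums equal to $1$. Here the oddness of $n$ is used only through the existence of some odd plex, and this alone is weak information: Egan and Wanless~\cite{EW} constructed squares of even order whose smallest odd plex has $k\approx n/4$. We are not aware of an earlier bound independent of $n$ for the smallest odd multiplex of a square of odd order.

\subsection{Heuristic explanation}

Label the rows, columns, and symbols by elements of an abelian group $A$, and call the sum of the three labels of a cell its \emph{defect}. The defects along a $k$-multiplex must add up to $k$ times the sum of all the labels. This is the Hall--Paige condition in the form known as the Delta Lemma (see~\cite{EW}). We will see that it is enough to satisfy the condition for one labelling, in which all nonzero defects lie on a small proportion of the rows, columns, and symbols.

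In an abelian group of odd order, the elements sum to zero because they cancel in pairs $\pm g$. A Latin square has a trace of this pairing. A row, a column, and a symbol each define a perfect matching between the other two classes, and the three matchings form a union of cycles. For the table of an abelian group of odd order these cycles are one triangle and a hexagon for each pair $\pm g$. In general the even cycles still cancel, and it is the odd cycles that cause trouble. We show that troublesome odd cycles are unlikely unless the defects are rich enough to correct them. The resulting solution uses only three very overloaded rows, columns, and symbols, and much of the work lies in spreading it out without changing its total defect.

\subsection{Layout of the paper}

Section~\ref{sec:prelim} contains definitions and tools. In Section~\ref{sec:outline} we state three propositions and deduce Theorem~\ref{main} from them. They are proved in Sections~\ref{sec:spread}, \ref{sec:odd}, and~\ref{sec:absorb}.

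\section{Preliminaries}\label{sec:prelim}

We call rows, columns, and symbols \emph{lines}. They form a set $V=V_1\sqcup V_2\sqcup V_3$ with three classes of size $n$. A cell is identified with the set of its three lines, and $L$ is the set of cells. For $u\in\R^L$, the \emph{load} of $u$ at $v$ is $\partial u(v)=\sum_{e\ni v}u(e)$. Multisets are nonnegative integer vectors, and functions on cells or lines are extended linearly.

Throughout, $\eps$ is a sufficiently small absolute constant and $n$ is large in terms of all constants. We write $x\ll y$ for $x=O(y)$. Implied constants do not depend on $\eps$ unless this is indicated.

\subsection{Links and labellings}

For $X\subset V$ let $L_X$ be the set of cells missing $X$. Let $\Gamma_X$ be the group of vectors in $\Z^{V\setminus X}$ with sum zero on each class, and put
\[
 \Lambda_X=\Gamma_X\cap\partial\Z^{L_X},\qquad A_X=\Gamma_X/\Lambda_X.
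\]
A \emph{pair} is an ordered pair of rows $(a,a')$, which we also regard as the vector $a-a'$.

Let $a,a'$ be lines in one class and $p$ a line in another. There are unique cells $e=\{a,p,z\}$ and $e'=\{a',p',z\}$, and
\begin{equation}\label{eq:link}
 a-a'=p'-p+\partial(e-e').
\end{equation}
We call $(e,e')$ a \emph{link} of $(a,a')$ with \emph{ends} $(p,p')$. The maps $p\mapsto z$ and $p\mapsto p'$ are bijections.

\begin{lemma}\label{lem:reduce}
Let $X\subset U\subset V$ with $|U|\le100\eps n$, and let $b\in\Gamma_X$ with $\|b\|_1\le10^4$. Then $b=\tau+\partial u$, where $\tau$ is a pair outside $U$, $\|u\|_1\ll1$, and every line of every cell of $u$ lies in $\supp b$ or outside $U$.
\end{lemma}

\begin{proof}
Write $b$ as a sum of differences of two lines in the same class. Use a random link to turn each difference of rows into a difference of columns. Now start at a random row and follow a link of each difference in turn. By~\eqref{eq:link} the last and first rows form a suitable $\tau$. Each of the $O(1)$ new lines is uniformly distributed in its class, so with positive probability they all miss $U$.
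\end{proof}

By induction, if $|X|\le 100\eps n$ then every element of $A_X$ is represented by a pair outside $U$. So $A_X$ is finite and the natural map $A_U\to A_X$ is onto.

A \emph{labelling} consists of a set $X$ of at most $\eps n$ \emph{exceptional} lines, an abelian group $A$, and a map $\ell:V\to A$ such that $\ell(\Gamma_X)=A$ and the \emph{defect} $d(e)=\sum_{v\in e}\ell(v)$ vanishes on $L_X$. The other lines are \emph{generic}. A quotient of a labelling is a labelling. Every $X$ with $|X|\le\eps n$ has a \emph{canonical} labelling with $A=A_X$: fix $\{o_1,o_2,o_3\}\in L_X$, send each generic $v\in V_i$ to the class of $v-o_i$, and label $X$ arbitrarily.

\begin{lemma}\label{lem:equi}
In each class the labels of the generic lines are uniformly distributed up to $O(\eps)$ in total variation, and each label occurs at most $4n/|A|$ times. In particular $|A|\le4n$.
\end{lemma}

\begin{proof}
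By symmetry it suffices to treat columns. Any $g\in A$ is the label of a generic pair, and its links show that translation by $g$ changes the distribution of the column labels by $O(\eps)$. Averaging over $g$ gives the first claim. Consequently all but $O(\eps n)$ rows are generic and have a label taken by at most $2n/|A|$ generic rows. If $s$ generic columns have the same label then at least $sn/2$ of their cells lie in such a row and have a generic symbol. Each symbol occurs in at most $2n/|A|$ of these cells, so $s\le4n/|A|$.
\end{proof}

\subsection{Covers and switches}

Fix a labelling. A \emph{$j$-cover} is a multiset $P$ of cells, each meeting $X$, with load $j$ at every exceptional line. We call $j$ its \emph{degree} and
\[
 \exc(P)=d(P)-j\sum_{v\in V}\ell(v)
\]
its \emph{excess}. The excess is additive and does not depend on the labels of $X$.

A \emph{single} at $v\in X$ is a cell whose only exceptional line is $v$. A \emph{switch} $w$ consists of a cell $e$ with one or two exceptional lines, together with a single $f_v$ at each of them. It involves at most seven lines. Replacing the $f_v$ by $e$ in a cover changes the excess by the \emph{value} $d(w)=d(e)-\sum_vd(f_v)$.

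We will need random families of switches with bounded loads. Take a finite family of switches, possibly with repetitions, with weights $a_w\ge0$ adding up to at most $C$ at each line, and with \emph{retention probabilities} $\theta_w$. Choose a subfamily $\calM$ of switches with disjoint sets of lines, with probability proportional to $\prod_{w\in\calM}a_w$. Then keep each $w\in\calM$ independently with probability $\theta_w$. We call the result a \emph{sample}. It contains $w$ with probability at most $a_w\theta_w$. Its \emph{sumset} is $\sum_w\{0,d(w)\}$, where $w$ runs over the sample.

For $Z\subset A$ write $\nabla_gZ=|(Z+g)\setminus Z|$. This is symmetric and subadditive in $g$, and
\begin{equation}\label{eq:double}
 \nabla_g(Z+\{0,h\})\le2\nabla_gZ.
\end{equation}

\begin{lemma}\label{lem:sample}
Let $G$ and $\psi_w\ge0$ be functions on nonempty subsets of $A$ such that, for all $Z$ and $h$,
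\[
 G(Z+\{0,d(w)\})-G(Z)\ge\psi_w(Z),\qquad \psi_w(Z+\{0,h\})\le2\psi_w(Z).
\]
If $Z$ is a fixed nonempty set plus the sumset of a sample, then
\[
 \frac{\partial}{\partial\theta_w}\E\,G(Z)\gg_C a_w\E\,\psi_w(Z).
\]
\end{lemma}

\begin{proof}
Let $I$ indicate that $\calM$ misses the lines of $w$. Deleting $w$ from $\calM$ divides its probability by $a_w$, so the derivative is at least $a_w\E\,I\psi_w(Z)$. Given any $\calM$, delete the at most seven switches meeting $w$. This divides $\psi_w(Z)$ by at most $2^7$, and the families leading to a given $\calM'$ have total probability at most $(1+C)^7\P(\calM')$. Hence $\E\,\psi_w(Z)\le2^7(1+C)^7\,\E\,I\psi_w(Z)$.
\end{proof}

\subsection{Standard tools}

We use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:freiman} (Green--Ruzsa~\cite{GR}, in the proper form~\cite[Theorem~A.10]{tao}.) If $0\in B=-B$ and $|B+B|\le C|B|$, there are a subgroup $H$, elements $x_1,\dots,x_r$, and positive integers $N_i$, with $r\ll_C1$ and $|H|\prod N_i\ll_C|B|$, such that $B\subset H+\{\sum n_ix_i:|n_i|\le N_i\}$ and the sums with $|n_i|\le2N_i$ are distinct modulo $H$.
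\item\label{T:steinitz} (Steinitz; see~\cite{GS}.) Vectors of norm $O(1)$ in $\R^r$ whose sum has norm $O(1)$ can be ordered so that all partial sums have norm $O_r(1)$.
\item\label{T:round} (Beck--Fiala, B\'ar\'any--Grinberg~\cite{BG}.) If $W_i$ are finitely many independent, finitely supported random vectors with $\|W_i\|_1\le1$, then some outcome has $\|\sum(W_i-\E W_i)\|_\infty\ll1$, uniformly in the dimension.
\item\label{T:sun} (Erd\H os--Rado~\cite{ER}.) Among more than $s!\,p^s$ sets of size $s$ there is a \emph{sunflower} of $p$ sets: any two of them meet in the same \emph{kernel}.
\item\label{T:nibble} (Molloy--Reed~\cite{MR}.) A $3$-uniform hypergraph with maximum degree $\Delta$ and codegrees at most $k$ is a union of $\Delta+O_k(\Delta^{2/3}\log^4\Delta)$ matchings.
\end{enumerate}

\section{Outline of the proof}\label{sec:outline}

Call a $j$-cover \emph{$c$-spread} if its load is at most $j$ at every generic line, and at most $(1-c)j$ at all but $c^{-1}n^{1/100}$ of them. The algebraic part of the problem is solved by the following proposition.

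\begin{proposition}\label{prop:covers}
There are absolute constants $c>0$ and $t_0$, not depending on $\eps$, such that if $n$ is odd then every labelling has $c$-spread covers of excess zero whose degrees are $2t_0$, $2t_0+2$, and an odd number less than $1/c$.
\end{proposition}

The covers that we can construct directly are far from spread. A \emph{hub} of a $j$-cover is a generic line with load greater than $j$. A random $j$-cover $P$ on a finite probability space is \emph{$C$-typical} if $j\le C$, there are at most $C$ hubs, every cell of $P$ has a generic line, and
\[
 \E P(e)\le C/n,\qquad \P(v\text{ is a hub})\le C/n\qquad(e\in L,\ v\in V).
\]
The next proposition removes the hubs. It also allows us to prescribe some of the cells of the new cover.

\begin{proposition}\label{prop:spread}
For each $C$ there are $t_0$ and $c>0$ with the following property. Suppose that $t\in\{t_0,t_0+1\}$, $\eps\le c$, and
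\[
 n^{-10^{-6}}\le\delta\le1/100,\qquad \min(\eps,|A|/n)\le c\delta^{14}.
\]
Let $P$ be a $C$-typical $j$-cover. There are a random variable $\theta(P)\in[0,1]$ with $\E\theta\ge1-\delta$ and a division of the cells meeting $X$ into \emph{light} and \emph{heavy} cells such that, with $\mu=\E\,\theta(P)P$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The heavy cells have $\mu$-mass at most $c^{-1}\delta^{-10}|A|^{10^{-5}}$.
\item Let $F$ be a random multiset of light cells with loads at most $C$ and $\E F\le C\mu$. With probability at least $1/2$ there are outcomes $P_1,\dots,P_t$ of $P$ and a $tj$-cover $Q\ge F$ such that
\[
 \exc(Q)=\exc(P_1)+\dots+\exc(P_t)
\]
and every $tj$-cover between $Q-F$ and $Q+F$ is $c$-spread.
\end{enumerate}
\end{proposition}

Finally we have to complete a cover to a multiplex.

\begin{proposition}\label{prop:absorb}
Let $c>0$, let $\eps$ be small in terms of $c$, and let $K$ be large in terms of both. For each $X$ with $|X|\le\eps n$ there is a set $S$ with $|S|\le\eps n/(4|A_X|)$ such that, if $|A_{X\cup S}|=|A_X|$, the following holds for $K\le k\le2K$. Every $b\in\partial\Z^{L_X}$ with $ck\le b\le k$ on $V\setminus X$ and $\sum_vb(v)\ge3(1-\eps)kn$ is the load vector of a multiset of cells of $L_X$.
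\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $n$ is large. Put $X_0=\emptyset$. Given $X_i$, apply Proposition~\ref{prop:covers} to its canonical labelling. Form $X_i'$ by adding to $X_i$ the $O(n^{1/100})$ lines at which one of the three covers has load more than $1-c$ times its degree. Apply Proposition~\ref{prop:absorb} to $X_i'$, with $c/2$ in place of $c$, and put $X_{i+1}=X_i'\cup S$. Stop if $|A_{X_{i+1}}|=|A_{X_i}|$. Until we stop the order of the group at least doubles at each step. So there are $O(\log n)$ steps, and all the sets have size at most $\eps n/2+o(n)$.

At the last step the maps $A_{X_{i+1}}\to A_{X_i'}\to A_{X_i}$ are isomorphisms. For $K\le k\le2K$, a nonnegative combination of the three covers is a $k$-cover of excess zero. Greedily add cells of $L_{X_i}$ to raise the loads on $X_i'\setminus X_i$ to $k$, using each line outside $X_i'$ at most once. Call the result $P$ and let $b=k-\partial P$. Then $b$ vanishes on $X_i'$, has the same sum on each class, and has $\ell(b)=0$. By the isomorphism, $b\in\partial\Z^{L_{X_i'}}$. Proposition~\ref{prop:absorb} now completes $P$ to a $k$-multiplex. Sums of these give every $k\ge K$.

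For each of the finitely many remaining squares, take $0,1,\dots,n-1$ times Pula's weighting and add large multiples of the whole square.
\end{proof}

\section{Spreading a cover}\label{sec:spread}

In this section we prove Proposition~\ref{prop:spread}. The defects of the light cells will lie in a progression of bounded rank, where we can use convexity. The heavy cells will be few enough to be moved one or two at a time.

Implied constants depend only on $C$. We use constants $D$, $t_0$, $M_*$, $1/c$, each large in terms of $C$ and its predecessors. Put $M_0=M_*/\delta$.

\subsection{An extremal choice}

Consider all switches $(e,(f_v))$, indexed together with outcomes $P\ni e$ and $P_v\ni f_v$, and give them the weights
\[
 a_w=\P(P)P(e)\prod_v\P(P_v)P_v(f_v).
\]
These add up to $O(1)$ at each line. The retention probabilities depend on four parameters: a real number $M\ge M_0$, a function $\theta$ from outcomes to $[0,1]$ with
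\begin{equation}\label{eq:budget}
 \E(1-\theta)\le\delta(1-M_0/M),
\end{equation}
a set $Y$ of lines, and a set $\calY$ of cells missing $Y$. Put $\theta_w=0$ if $w$ meets $Y$ or has a cell in $\calY$, and otherwise put $\theta_w=M^{-1}\theta(P)\prod_v\theta(P_v)$. Let $Z$ be the sumset of a sample and let $\Psi=\E|Z|^{-1}$. For a small constant $\kappa=\kappa(C)$, choose the parameters to maximize
\begin{equation}\label{eq:objective}
 \log\Psi-10^6\log M-M^{-10}|Y|-\kappa M^{-1}\mu(\calY).
\end{equation}
Comparison with $(M_0,1,\emptyset,\emptyset)$ shows that the maximum is attained and that
\begin{equation}\label{eq:size}
 1\le1/\Psi\le|A|(M_0/M)^{10^6},\qquad M\le M_0|A|^{10^{-6}}\le n^{10^{-5}}.
\end{equation}
A cell is \emph{light} if it misses $Y$, is not in $\calY$, and has $\mu(e)>0$. Define
\[
 \|g\|=\Psi^{-1}\,\E\frac{\nabla_gZ}{|Z|^2}\qquad(g\in A).
\]
This is symmetric and subadditive. Lemma~\ref{lem:sample}, with $G=-1/|Z|$ and $\psi_w=\nabla_{d(w)}Z/(2|Z|^2)$, gives
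\begin{equation}\label{eq:derivative}
 -\frac{\partial\log\Psi}{\partial\theta_w}\gg a_w\|d(w)\|.
\end{equation}

We now vary the parameters. Multiplying $M$ by $1+\eta$, with $\eta\to0^+$, costs $O(\eta)$ in the second term of~\eqref{eq:objective} and improves the other three. Hence
\begin{equation}\label{eq:total}
 \sum_wa_w\theta_w\|d(w)\|\ll1,\qquad |Y|\ll M^{10},\qquad \kappa\mu(\calY)\ll M.
\end{equation}
Since $\calM$ has at most one switch at a line $v$, the quantity $\Psi$ is an affine function of the $\theta_w$ with $w$ meeting $v$. Adding $v\notin Y$ to $Y$, and removing its cells from $\calY$, therefore shows that
\begin{equation}\label{eq:line}
 \sum_{w\ni v}a_w\theta_w\|d(w)\|\ll M^{-10},\qquad \kappa\mu(\{e\in\calY:v\in e\})\ll M^{-9}.
\end{equation}
It follows that the light singles at any $v\in X\setminus Y$ have $\mu$-mass between $1/2$ and $j$. Let $\pi_v$ be the normalized restriction of $\mu$ to them. For a light cell $e$ put
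\[
 \rho(e)=\E\Big\|d(e)-\sum_{v\in e\cap X}d(f_v)\Big\|,
\]
where the $f_v\sim\pi_v$ are independent. Adding $e$ to $\calY$ shows in the same way that $\rho(e)\ll\kappa$. Lastly, when $M$ is multiplied by $1+\eta$ the right side of~\eqref{eq:budget} grows by at least $\eta/M$, and we may spend this on decreasing a single value $\theta(P)>0$. Hence
\begin{equation}\label{eq:outcome}
 \sum_{e\text{ light}}P(e)\rho(e)+\kappa P(\calY)\ll M^2\qquad\text{whenever }\theta(P)>0.
\end{equation}

For each $v\in X\setminus Y$, change $\ell(v)$ so that a light single at $v$ with smallest $\rho$ has defect zero. This changes no excess and no value of a switch. By~\eqref{eq:total} and~\eqref{eq:line}, the numbers $\eta_v=\E_{f\sim\pi_v}\|d(f)\|$ satisfy
\begin{equation}\label{eq:eta}
 \sum_v\eta_v\ll M,\qquad \eta_v\ll M^{-9}.
\end{equation}
Since $\|d(e)\|\le\rho(e)+\sum_{v\in e\cap X}\eta_v$, we may fix $\kappa$ so that $\|d(e)\|\le1/4$ for all light $e$. From now on $\kappa$ is absorbed in the implied constants. Part~(i) of the proposition follows from~\eqref{eq:size} and~\eqref{eq:total}.

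\subsection{The light cells}

Write $B(s)=\{g:\|g\|\le s\}$ and $B=B(1/4)$. A \emph{tilted sample} is one whose distribution has been reweighted by $1/(\Psi|Z|)$. Thus $\|g\|$ is the tilted mean of $\nabla_gZ/|Z|$. Deleting a switch does not increase $|Z|$, so a tilted sample still contains $w$ with probability at most $a_w\theta_w$.

\begin{lemma}\label{lem:ball}
We have $1/\Psi\ll|B(1/8)|\le|B(1/2)|\le2/\Psi$.
\end{lemma}

\begin{proof}
The upper bound follows from $\sum_g(1-\|g\|)=1/\Psi$. For the lower bound replace $M$ by $M/s$, where $s>0$ is a small constant, and let $Z'$ be the new sumset. By~\eqref{eq:total} and Markov's inequality, $Z'\subset B(1/8)$ with probability at least $3/4$. By maximality $\E|Z'|^{-1}\ll\Psi$, so $|Z'|\gg1/\Psi$ with probability at least $3/4$.
\end{proof}

Apply~\ref{T:freiman} to $B$, and for $g\in B$ let $\lambda(g)=(n_i/N_i)\in\R^r$ be its normalized coordinates. Then $\lambda$ is odd, and $\lambda(g+h)=\lambda(g)+\lambda(h)$ when $g,h,g+h\in B$. By considering multiples of $g$, and using $N_i\ll|B|$, we see that
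\begin{equation}\label{eq:lambda}
 |\lambda(g)|\ll\|g\|,\qquad \lambda(g)\ne0\ \Longrightarrow\ |\lambda(g)|\gg\Psi.
\end{equation}

\begin{lemma}\label{lem:short}
If $g_i\in B$ and $|\sum\lambda(g_i)|\ll1$, then $\sum g_i$ is a sum of $O(1)$ elements of $B$.
\end{lemma}

\begin{proof}
By~\ref{T:steinitz} we may assume that all partial sums lie in a bounded dilate $U$ of the progression. Take a shortest path in $U$ from $0$ to $\sum g_i$ with steps in $B$. The translates of $B(1/8)$ by every second point of the path are disjoint subsets of $U+B$, which has size $O(|B|)$.
\end{proof}

\begin{lemma}\label{lem:reservoir}
Let $Z_1,\dots,Z_N$ be the sumsets of a sufficiently large constant number of independent tilted samples. With probability at least $0.9$, every element of $B$ is a sum of two elements of $\bigcup_i(Z_i-Z_i)$.
\end{lemma}

\begin{proof}
An element of $B(1/2)$ lies in $Z_i-Z_i$ with probability at least $1/2$. By Lemma~\ref{lem:ball}, with probability at least $0.9$ the union misses fewer than $|B|/2$ elements of $B(1/2)$. Then for any $g\in B$ there is $h\in B$ such that it contains both $h$ and $g-h$.
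\end{proof}

For $v\in X\setminus Y$ let $m_v=\E_{f\sim\pi_v}\lambda(d(f))$, so that $\sum_v|m_v|\ll M$. Define
\[
 \lb(e)=\lambda(d(e))-\sum_{v\in e\cap X}m_v
\]
for light $e$, and $\lb(e)=0$ for heavy $e$. Then $\lb(\pi_v)=0$. By~\eqref{eq:outcome} and~\eqref{eq:eta}, we have $|\lb(P)|\ll M^2$ whenever $\theta(P)>0$.

\subsection{The heavy cells}

Let $p=\lceil n^{1/100}\rceil$. The \emph{type} of a cell $e$ is $(d(e),e\cap Y)$. For $h\in e$, call $(e,h)$ \emph{movable} if $e$ belongs to a sunflower of $p$ cells of the same type whose kernel omits $h$, and \emph{rare} otherwise. By~\ref{T:sun}, for each type only $O(p^3)$ lines $h$ occur in a rare $(e,h)$. Indeed, from many cells with distinct lines $h$ in one class we could extract a sunflower, and no such $h$ is in its kernel.

Similarly, regard $(e,e')$ as a six-element set with type $(d(e)+d(e'),e\cap Y,e'\cap Y)$. There are $O(nM^{60})$ such types. Call $(e,h,e',h')$ movable if $(e,e')$ belongs to a sunflower of $p$ sets of the same type whose kernel omits the elements $h\in e$ and $h'\in e'$. By the same argument applied to a maximal family with distinct $h$ and distinct $h'$, for each type there is a set of $O(p^6)$ lines which contains $h$ or $h'$ for every immovable quadruple.

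Give each outcome $P$ the measure $\theta(P)\P(P)$, and discard those with $\theta(P)=0$ or with a hub in $Y$. We lose measure $O(M^{10}/n)$, and each remaining outcome has $O(M^{10})$ heavy cells. Its \emph{rare cells} are its heavy cells $e$, counted with multiplicity, that contain exactly one hub $h$ and have $(e,h)$ rare.

The next lemma is a form of outlier removal; compare~\cite{DV}.

\begin{lemma}\label{lem:classes}
Apart from a set of measure at most $M^{-4}$, the remaining outcomes can be partitioned into \emph{clusters} of measure at least $M^{-5}$ with the following properties. In each cluster the numbers of rare cells agree up to a factor of $2$. If $\xi$ and $\Sigma$ are the mean and covariance of $\lb(P)$ on the cluster, and $E=\Sigma+M^{-2}I$, then $|E^{-1/2}(\lb(P)-\xi)|\ll1$ throughout the cluster.
\end{lemma}

\begin{proof}
It suffices to find a cluster in any set of measure at least $M^{-4}$. The first property costs a factor $O(\log M)$. Given a set of outcomes, at least half of its measure has $|E^{-1/2}(\lb(P)-\xi)|^2\le2r$. Pass to this subset, whose matrix $E'$ satisfies $E'\le2E$. If $\det E'\ge2^{-20r}\det E$ then $E'\gg E$ and the subset is a cluster. Otherwise repeat. The determinant stays between $M^{-2r}$ and $M^{5r}$, so there are at most $1+\frac7{20}\log_2M$ steps.
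\end{proof}

By Carath\'eodory's theorem there are $r+1$ clusters, not necessarily distinct, with means $\xi_i$, and numbers $\alpha_i\ge0$, such that
\begin{equation}\label{eq:cara}
 \lb(\mu)=\sum_i\alpha_i\xi_i+O(M^{-2}),\qquad \sum_i\alpha_i=\E\theta-O(M^{-4}).
\end{equation}
Split $t$ into nearly equal parts $t_i$. Choose $P_1,\dots,P_t$ independently, $t_i$ of them from the $i$th cluster. Let $\Delta_i$ be the sum of $\lb(P)-\xi_i$ over those $t_i$ outcomes, and let $H$ be the multiset of all heavy cells of $P_1,\dots,P_t$.

\begin{lemma}\label{lem:heavy}
We can choose $P_1,\dots,P_t$ so that $|E_i^{-1/2}\Delta_i|\ll\sqrt t$ for each $i$, and so that there is a multiset $H'$ of cells meeting $X$ with the following properties: $d(H')=d(H)$; the loads of $H'$ are $tj$ on $X\cap Y$, at most $tj$ on $Y$, and $O(1)$ elsewhere; and
\begin{equation}\label{eq:mv}
 \sum_{v\in X\setminus Y}|m_v|\,(\partial H(v)+\partial H'(v))\le1.
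\end{equation}
\end{lemma}

\begin{proof}
The bound on the $\Delta_i$ holds with probability at least $0.9$ by Chebyshev's inequality. Let $\beta_v$ be the expected number of heavy cells at $v\notin Y$ for an outcome from one cluster. Cells meeting $Y$ contribute $O(M^{15}/n)$ to $\beta_v$. Cells in $\calY$ contribute $O(M^{-4})$ by~\eqref{eq:line}, and $O(M^2)$ in total over $v$ by~\eqref{eq:outcome}. Hence $\sum\beta_v^2\ll M^{-2}$ and $\sum\beta_v|m_v|\ll M^{-3}$. So with probability at least $0.9$, heavy cells from different $P_i$ share no line outside $Y$, and $H$ contributes at most $1/2$ to~\eqref{eq:mv}.

Next we bound the probability that rare cells from two given $P_i$ form an immovable quadruple. Choose its type and, by symmetry, the line $h$ from the associated set of $O(p^6)$ lines. This line is a hub of the first outcome with probability $O(M^5/n)$. There are then $O(M^{10})$ choices for $e$, and each determines the type of $e'$. So the second outcome must have a hub among $O(p^3)$ given lines. The total probability is $O(M^{80}p^9/n)=o(1)$. Fix outcomes for which none of these bad events occurs.

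Within each cluster, no outcome has more rare cells than the others together. So all but $r+1$ rare cells can be matched with rare cells of different outcomes. Replace each matched couple, and each other heavy cell $e$ with exactly one hub $h$ and $(e,h)$ movable, by a member of its sunflower. As $|H|\ll tM^{10}$ is much smaller than $p$, we can do this greedily so that the lines outside the kernel are new and have $\sum|m_v|\ll M/p$. Delete any new cell that misses $X$. Types are preserved, and the only cells left at a hub are unmatched rare cells and cells with two hubs. The lemma follows.
\end{proof}

\subsection{A fractional solution}

It remains to replace the light cells of $P_1,\dots,P_t$. Put $t_i'=t_i-D\alpha_i$. Reweight the probability measure on the $i$th cluster by
\[
 1+\langle E_i^{-1}\Delta_i,\lb(P)-\xi_i\rangle/t_i'.
\]
This has mean $1$ and lies in $[0,2]$. Let $u_i\in\R^L$ be $t_i'$ times the reweighted average of the light part of $P$. Then
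\[
 \lb(u_i)=t_i'\xi_i+\Sigma_iE_i^{-1}\Delta_i=t_i'\xi_i+\Delta_i+O(\sqrt t/M).
\]
Let $\mu'$ be the light part of $\mu$. By~\eqref{eq:cara},
\begin{equation}\label{eq:match}
 \lb\Big(D\mu'+\sum_iu_i\Big)=\lb(P_1+\dots+P_t)+O(1).
\end{equation}

A cluster may be too small for averaging over it to remove the hubs, so we modify $u_i$. Call $v\in X\setminus Y$ \emph{flat} if $\lambda(d(f))=0$ with probability at least $1/2$ for $f\sim\pi_v$. Let $\pi_v'\le4\mu$ be the distribution conditioned on this event. If $\lambda(d(e))=0$ and all exceptional lines of $e$ are flat, replace $e$ in $u_i$ by $\sum_{v\in e\cap X}\pi_v'$. This preserves $\lb(u_i)$ and the loads on $X$, and adds $O(t\eps)$ to each generic load.

By~\eqref{eq:outcome}, \eqref{eq:eta}, and~\eqref{eq:lambda}, each outcome has $O(M^2/\Psi)$ light cells that are not replaced. Thus the outcomes in which a given line is a hub contribute
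\[
 O\big(tM^5n^{-1}\min(\eps n,M^2/\Psi)\big)
\]
to its load in $\sum u_i$. This is at most $1$. For $M\ge M_0^2$ that follows from~\eqref{eq:size}, and for $M<M_0^2$ the expression is $O(tM_0^{14}\min(\eps,|A|/n))$. The vector in~\eqref{eq:match} therefore has load at most $tj+1$ on $X\setminus Y$, at most $(t-D/2)j+O(1)$ on generic lines, and zero on $Y$.

\subsection{Rounding}

Take tilted samples as in Lemma~\ref{lem:reservoir}. Let $R$ consist of $2m$ copies of each cell of each of their switches, where $m=O(1)$ is specified below. Then $F+R$ consists of light cells, has loads $O(1)$, and has expectation $O(\mu')$.

We cancel $\lb(F+R)$ as follows. Let $|\cdot|_*$ be the norm, on the span of the vectors $\lb(e)$, with unit ball $\{\lb(f):|f|\le\mu'\}$. The dual norm of a functional $\phi$ is $\sum_e\mu'(e)|\phi(\lb(e))|$. An Auerbach basis gives at most $r$ functionals $\phi_i$ of dual norm $1$ with $|\cdot|_*\le\sum|\phi_i|$, so $\sum_e\mu'(e)|\lb(e)|_*\le r$. Hence $\E|\lb(F+R)|_*\ll1$. For a set of $F$ of probability at least $1/2$ we can therefore fix samples satisfying Lemma~\ref{lem:reservoir}, and a vector $f$ with $|f|\ll\mu'$ and $\lb(f)=-\lb(F+R)$.

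The vector
\[
 D\mu'+\sum_iu_i+f-\frac D8\sum_{v\in X\setminus Y}\pi_v
\]
is nonnegative. By~\ref{T:round} we can round its entries up or down so that every load, and $\lb$, changes by $O(1)$. Add $F+R+H'$. Since $D$ is large, the loads on $X\setminus Y$ are still at most $tj$. Raise them to $tj$ using independent singles from the distributions $\pi_v$. These have mean $\lb$ equal to zero and mean generic loads $O(t\eps)$, so by~\ref{T:round} some choice changes $\lb$ and the generic loads by $O(1)$.

We now have a $tj$-cover $Q'$. The difference $d(Q')-\sum d(P_i)$ is the defect of $Q'-H'$ minus that of $\sum P_i-H$, so it is a sum of elements of $B$. By~\eqref{eq:match} and~\eqref{eq:mv}, their images under $\lambda$ add up to $O(1)$. This bound does not depend on $m$: the rounding errors depend only on $r$, and the other errors are at most $1$ by the choice of $M_*$. By Lemma~\ref{lem:short} the difference is a sum of a bounded number of elements of $B$, and we take $m$ to be that bound. By Lemma~\ref{lem:reservoir} we can cancel it by applying each switch of $R$ at most $2m$ times, in one direction or the other.

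Let $Q$ be the result. It contains $F$ and has the required excess. The load of $Q+F$ is at most $tj$ on $Y$ and at most $(t-D/4)j$ on all other generic lines. This proves Proposition~\ref{prop:spread}.

\section{Odd cycles}\label{sec:odd}

In this section we prove Proposition~\ref{prop:covers}. Until the last subsection we assume that $nA=0$. Since $n$ is odd, so is $|A|$.

\subsection{Frames}

A \emph{frame} consists of generic \emph{base lines} $b_i\in V_i$ $(i=1,2,3)$ and a single $f_v$ at each $v\in X$. We require the generic lines of the $f_v$ to be distinct, and not to lie in any cell that meets $X$ and contains a base line.

For each $i$ and each cell containing $b_i$, join the other two lines of the cell by an edge. This is a $2$-regular graph on $V$. Change the labels on $X$ so that $d(f_v)=0$, and define the \emph{position} of $v\in V_i$ to be
\[
 g(v)=\ell(v)-\ell(b_i)+\tfrac12\big(\ell(b_1)+\ell(b_2)+\ell(b_3)\big).
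\]
The cell of an edge $vv'$ then has defect $g(v)+g(v')$. If that cell $e$ meets $X$, this is the value of the switch $(e,(f_v)_{v\in e\cap X})$. Also $\sum_vg(v)=\sum_v\ell(v)$, because $nA=0$.

A frame gives three kinds of cover. In each we discard the cells that miss $X$, and we use $f_v$ to cover an omitted vertex $v$ if it is exceptional.
\begin{enumerate}[label=(\alph*)]
\item All the edges give a $2$-cover of excess $0$. This is Pula's construction.
\item Let $v$ lie on an odd cycle. In (a), replace that cycle by two copies of its matching omitting $v$. This gives a $2$-cover of excess $-2g(v)$.
\item A matching that omits just one vertex $v$ from each odd cycle gives a $1$-cover of excess $-\sum g(v)$.
\end{enumerate}
Only base lines can be hubs of these covers.

For $E\subset V$ with $|E|\le n/10$, a \emph{random frame avoiding $E$} is chosen as follows. The base lines are independent and uniform outside $X\cup E$. Then the $f_v$ are chosen one at a time, uniformly among the permitted singles missing $E$. There are at least $n/2$ options at each step.

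\subsection{A descending chain of subgroups}

For a small absolute constant $c_1$, let $\calP$ be the set of sums $P$ of four covers of kinds (a) and (b) for which there is a $c_1$-spread cover of odd degree at most $1/c_1$ and excess $-\exc(P)$.

\begin{lemma}\label{lem:chain}
Some $O(1)$-typical random $8$-cover takes all its values in $\calP$.
\end{lemma}

\begin{proof}
Suppose there is no $C_0$-typical one, where $C_0$ is a large absolute constant. By linear programming duality there are nonnegative costs on cells and lines, adding up to $n$, such that the cells and hubs of every $P\in\calP$ cost more than $C_0$. Call a frame \emph{cheap} if its base lines, the cells containing them, and its singles cost at most $C_0/8$ in total. A random frame has expected cost $O(1)$, so it is cheap with probability at least $0.9$. No member of $\calP$ comes from four cheap frames. Let $S\subset A$ consist of $0$ and all positions on odd cycles of cheap frames.

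Say that a cycle is \emph{inside} a subgroup if all its positions are. We construct subgroups $A=H_0>H_1>\cdots$ and sets $\emptyset=E_0\subset E_1\subset\cdots$ of size at most $n/10$, together with numbers $p_i$ such that $\sum p_i\le0.1$, with the following property.
\begin{itemize}
\item[$(*)$] If $E\supset E_{i+1}$ and $|E|\le n/10$, then with probability at most $p_i$ a random frame avoiding $E$ is cheap and has an odd cycle inside $H_i$ but not inside $H_{i+1}$.
\end{itemize}
The construction never stops, which is absurd. It uses large absolute constants $N$ and $q_0$, chosen in that order. Suppose we have reached $H=H_i$, of index $q\ge3^i$.

\smallskip
\emph{Step 1: solving the problem modulo $H$.} If $q\le q_0$, put $E_{i+1}=E_i$ and declare no cell heavy. Suppose $q>q_0$. By $(*)$, with probability at least $0.8$ a random frame avoiding $E_i$ has all its odd cycles inside $H$. Condition on this event and take a cover of kind (c). Add the cover of kind (a) from an independent random frame avoiding $\emptyset$. The result is an $O(1)$-typical $3$-cover whose excess always lies in $H$. Apply Proposition~\ref{prop:spread} to it in the group $A/H$, with $t$ odd, $C$ a large multiple of $N$, and
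\[
 \delta=\delta_i=\delta_*\min(q,|H|)^{-10^{-7}}.
\]
Here $\delta_*$ is an absolute constant small enough that $\sum\delta_i\le1/100$ along any chain. The hypothesis of the proposition holds: if $|H|$ exceeds a suitable constant then $q/n\le4/|H|\le c\delta^{14}$, and otherwise $\eps\le c\delta^{14}$.

Form $E_{i+1}$ by adding to $E_i$ each generic line $h$ for which $\theta$ has mean less than $1/2$ conditional on $h$ being a base line of the second frame. There are at most $6\delta n$ of these. Every cell that meets $X$ and has a generic line outside $E_{i+1}$ then has $\mu(e)\ge1/(2n)$.

In either case, consider the switches $(e,(f_v))$ all of whose cells have a generic line outside $E_{i+1}$, with weights $a_w=n^{-1-|e\cap X|}$. Those containing a heavy cell have total weight $O_N(q^{1/2})$ by Proposition~\ref{prop:spread}(i). Let $\mathcal W$ be the family of the remaining switches whose value lies in $H$. Take $N$ independent samples from $\mathcal W$, with all retention probabilities equal to $s$. Let $Z_s$ be the sum of $S\cap H$ and their sumsets, and write $4Z$ for $Z+Z+Z+Z$.

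\smallskip
\emph{Step 2: we have $\P(4Z_1=H)\le1/2$.} Suppose not. Let $F$ consist of eight copies of each cell of each sampled switch. There is an outcome with $4Z_1=H$ and a cover $Q\ge F$ of bounded odd degree, with excess in $H$, such that all covers between $Q-F$ and $Q+F$ are $c_1$-spread. For $q>q_0$ this is Proposition~\ref{prop:spread}(ii). For $q\le q_0$, extend $F$ greedily to a cover of degree $1000N+1$ by singles with distinct generic lines, and take $q$ copies.

Write $\frac12\exc(Q)=\sum_{h=1}^4(s_h+z_h)$, where $s_h\in S$ and each $z_h$ is the sum of the values of some of the sampled switches. Apply these switches twice each, backwards. The excess becomes $2\sum s_h$. But $-2\sum s_h$ is the excess of a sum of four covers of kinds (a) and (b) from cheap frames. This sum belongs to $\calP$, a contradiction.

\smallskip
\emph{Step 3: finding a character.} Let $G(Z)=1$ and $\psi_w(Z)=0$ if $4Z=H$. Otherwise let
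\[
 G(Z)=\sqrt{|Z|/|H|},\qquad \psi_w(Z)=\frac{\nabla_{d(w)}Z}{3\sqrt{|Z||H|}}.
\]
By~\eqref{eq:double}, Lemma~\ref{lem:sample} applies to each of the $N$ samples, so
\[
 1\ge\E\,G(Z_1)-\E\,G(Z_0)\gg N\int_0^1\sum_{w\in\mathcal W}a_w\E\,\psi_w(Z_s)\,ds.
\]
By Step~2 we have $\P(4Z_s\ne H)\ge1/2$ for all $s$. Hence there is a set $Z$ with $S\cap H\subset Z\subset H$ and $4Z\ne H$, of density $\beta$ in $H$, such that
\begin{equation}\label{eq:folner}
 \sum_{w\in\mathcal W}a_w\nabla_{d(w)}Z\ll\beta^{1/2}|H|/N.
\end{equation}
The fourfold convolution of $1_Z$ vanishes somewhere, so $\sum_{\chi\ne1}|\widehat{1_Z}(\chi)|^4\ge\beta^4$, with Fourier coefficients normalized as averages over $H$. By Parseval, some nontrivial character $\chi$ of $H$ has $|\widehat{1_Z}(\chi)|\ge\beta^{3/2}$. Comparing the Fourier coefficients of $1_Z$ and $1_{Z+h}$ gives
\begin{equation}\label{eq:char}
 |Z|\,|\chi(h)-1|\le2\beta^{-1/2}\nabla_hZ\qquad(h\in H).
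\end{equation}
Put $H_{i+1}=\ker\chi$.

\smallskip
\emph{Step 4: proof of $(*)$.} Let $\omega(g)\in\{0,\pm1\}$ be the sign of $\operatorname{Im}\chi(g)$. This is an odd function, and since $|H|$ is odd it vanishes only on $H_{i+1}$. For $h\in H$, the set $Z$ splits into $\nabla_hZ$ progressions of difference $h$ and some cosets of $\langle h\rangle$. Along each of them $\chi$ turns at constant speed. Hence
\begin{equation}\label{eq:cross}
 |\{g\in Z:\omega(g)\ne\omega(g-h)\}|\ll|Z|\,|\chi(h)-1|+\nabla_hZ.
\end{equation}

Consider an odd cycle of a cheap frame, inside $H$ but not inside $H_{i+1}$. We cannot have $\omega(g(v))=-\omega(g(v'))$ on all its edges $vv'$. On an edge where this fails, $h=g(v)+g(v')$ is nonzero. So the cell of the edge meets $X$, and $h=d(w)$ for the switch $w$ formed by this cell and the singles of the frame. Moreover $g(v)$ belongs to the set in~\eqref{eq:cross}.

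Fix $w$, the base line in its cell, the end $v$ of the edge, and $g\in A$. The probability that the frame uses this base line and these singles and has $g(v)=g$ is $O(a_w/|A|)$. Indeed, given the other two base lines, the last condition prescribes the label of the base line in the class of $v$, and Lemma~\ref{lem:equi} applies. Sum over $w$ and $g$, using~\eqref{eq:folner}--\eqref{eq:cross} for $w\in\mathcal W$ and allowing all $g\in H$ if $w$ has a heavy cell. We obtain $(*)$ with
\[
 p_i=O\Big(\frac1{Nq}\Big)+1_{q>q_0}\,O_N(q^{-1/2}).
\]
The index at least triples at each step, so $\sum p_i\le0.1$ for suitable $N$ and $q_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:covers}}

Apply Proposition~\ref{prop:spread} to the random cover of Lemma~\ref{lem:chain}, with $F=0$, $\delta=1/100$, and $t$ odd. Add the $t$ covers of odd degree that belong to $P_1,\dots,P_t$ by the definition of $\calP$. This gives a spread cover of bounded odd degree and excess zero.

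Now drop the assumption $nA=0$. The above, applied to $A/nA$, gives a spread cover $Q$ of bounded odd degree with $\exc(Q)\in nA$. For $g\in A$, choose generic base lines uniformly subject to $\sum\ell(b_i)=g$. By Lemma~\ref{lem:equi} there are $\gg n^3/|A|$ choices, and each line occurs in $O(n^2/|A|)$ of them. The cells of these three lines that meet $X$, counted with multiplicity, therefore form an $O(1)$-typical $2$-cover. Its excess is $ng$. Proposition~\ref{prop:spread} turns it into a spread $2t$-cover of excess $tng$, for $t\in\{t_0,t_0+1\}$.

The choice $g=0$ gives the two covers of even degree. For the third, take $t$ odd and $ng=-\exc(Q)$, and add $t$ copies of $Q$. \qed

\section{Absorption}\label{sec:absorb}

In this section we prove Proposition~\ref{prop:absorb}. The general plan, in which a leftover is added up piece by piece and then absorbed using algebraic structure extracted from the square, goes back to Montgomery~\cite{montgomery}. Multiplicities allow a much simpler construction. If a multiset $R$ has been set aside, we may later add to it any integer vector $u$ with $|u|\le R$.

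The \emph{signed span} of a family of vectors is the set of its combinations with coefficients in $\{0,\pm1\}$. We use the standard bound for dissociated sets.

\begin{lemma}\label{lem:span}
A sequence of vectors in $\Z^N$ of $\ell^1$-norm $O(1)$, none in the signed span of its predecessors, has length $O(N)$.
\end{lemma}

\begin{proof}
If the length is $J$ then the $2^J$ subset sums are distinct and have norm $O(J)$. There are at most $O(1+J/N)^N$ such vectors.
\end{proof}

Put $s_0=3600$. Below, $T'$ is large in terms of $\eps$, and $T$ is large in terms of $T'$.

\subsection{Absorbing a bounded vector}

We first show that long relations are consequences of short ones.

\begin{lemma}\label{lem:local}
There is an absolute constant $s_1$ with the following property. Let $X\subset U$ with $|U|\le100\eps n$. Call two pairs outside $U$ \emph{adjacent} if their difference is $\partial u$ with $u\in\Z^{L_X}$ and $\|u\|_1\le s_1$. Then every pair outside $U$ that lies in $\Lambda_X$ is connected to a pair $(a,a)$.
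\end{lemma}

\begin{proof}
Say that two vectors are \emph{within $s$} if they differ by $\partial u$ with $u\in\Z^{L_X}$ and $\|u\|_1\le s$. By Lemma~\ref{lem:reduce} there is a constant $s\ge 1$ such that each vector in $\Gamma_X$ of norm at most $4$ is within $s$ of a pair outside $U$. Write $\tau\in\alpha\oplus\beta$ if the pair $\tau$ is within $s$ of $\alpha+\beta$. Let $\sim$ be the equivalence relation generated by two rules: $\alpha\sim\alpha'$ if they are within $10s$; and $\tau\sim\tau'$ if $\tau\in\alpha\oplus\beta$ and $\tau'\in\alpha'\oplus\beta$ with $\alpha,\alpha'$ within $10s$. Both rules relate adjacent pairs, if $s_1=12s$.

Elements of $(\alpha\oplus\beta)\oplus\gamma$ and $\alpha\oplus(\beta\oplus\gamma)$ are within $4s$. So adding $\gamma$ to an instance of the second rule gives another instance, up to the first rule. Hence $\oplus$ respects $\sim$ and makes the equivalence classes an abelian group. Send each difference of two lines in the same class to the equivalence class of a pair within $s$ of it. By the first rule this extends to a homomorphism on $\Gamma_X$, which kills $\partial(e-e')$ for $e,e'\in L_X$ and sends each pair to its own class. The vectors $\partial(e-e')$ generate $\Lambda_X$.
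\end{proof}

\begin{lemma}\label{lem:tree}
There are sets $Y$ and $S$, with $|Y|\le\eps n$ and $|S|\le\eps n/(4|A_X|)$, and a multiset $R_1$ in $L_X$ with loads $O_\eps(1)$, with the following property. If $|A_{X\cup S}|=|A_X|$, then every $b\in\Lambda_X$ vanishing on $Y$ with $\|b\|_1\le s_0$ is $\partial u$ for an integer vector $u$ with $|u|\le R_1$.
\end{lemma}

\begin{proof}
Greedily choose cells of $L_X$, using no line more than $T$ times, so that no load vector is in the signed span of the earlier ones. Let $R_0$ be the resulting set and $Y$ the set of lines used $T$ times. By Lemma~\ref{lem:span}, $|Y|\le\eps n$. For every $e\in L_{X\cup Y}$, the vector $\partial e$ is in the signed span of the load vectors of $R_0$.

Next we grow a tree with root $0$, whose other \emph{nodes} are pairs in $\Lambda_X$. Each node will have a \emph{gadget}, a vector $u\in\Z^{L_X}$ of norm $O(1)$ such that $\partial u$ is the node minus its parent. At any time let $S$ be the set of lines occurring in $T$ gadgets, and $S'$ the set of rows occurring in $T'$ nodes. A link is \emph{clear} if it misses $X\cup Y\cup S$. An ordered pair of columns $(p,p')$ is \emph{reached} if $p=p'$ or if these are the ends of a clear link of a node. A pair outside $U=X\cup Y\cup S\cup S'$ is \emph{covered} if at least $n/2$ of its links between columns are clear and have reached ends.

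Suppose an uncovered pair outside $U$ is adjacent to a covered one, in the sense of Lemma~\ref{lem:local} for $X\cup S\subset U$. Make it a node. Its gadget is made from the adjacency, a clear link of the covered pair, and the link of the node which reaches its ends. That node is its parent; if the ends coincide then the parent is the root. The gadget misses $S$.

Let $J$ be the number of nodes. Then $|S|\ll J/T$ and $|S'|\le2J/T'$. As long as $J\le20n/|A_X|$, both are at most $\eps n/(4|A_X|)$. Each new node then has at least $n/3$ clear links with unreached ends; call these \emph{fresh}. Of the $Jn/3$ or more fresh links, at most $T'|S|n+3|S|J\le Jn/12$ have since ceased to be clear. The others have distinct ends, and the two ends of each have the same label. By Lemma~\ref{lem:equi} we get $Jn/4\le4n^2/|A_X|$. So the process stops with $J\le16n/|A_X|$. At that point Lemma~\ref{lem:local} shows that every pair outside $U$ in $\Lambda_{X\cup S}$ is covered.

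Let $R_1$ consist of the cells of all gadgets, with multiplicity, and a large constant number of copies of $R_0$. By Lemma~\ref{lem:reduce}, $b$ differs from a pair $\tau$ outside $U$ by the loads of $O(1)$ signed cells of $L_{X\cup Y}$. If $|A_{X\cup S}|=|A_X|$ then $\tau\in\Lambda_{X\cup S}$, so $\tau$ differs from a node or the root by at most four more such cells. Use the copies of $R_0$ for these cells, and the gadgets on the path to the root for the node.
\end{proof}

\subsection{Adding up the leftover}

Let $w=\lceil n^{1/100}\rceil$. Each line defines a bijection between the other two classes. A \emph{block} is a set of $w$ lines from each class such that, for each class, the average of these $w$ permutation matrices is within $w^{-1/3}$ in operator norm of the matrix with all entries $1/n$. Random lines form a block with probability $1-o(1)$, by the matrix Hoeffding inequality~\cite{tropp}. This is the Alon--Roichman argument for Latin squares; compare~\cite{ChM}.

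\begin{lemma}\label{lem:digits}
Let $\mathcal D\subset V\setminus X$ be obtained from a block by deleting at most $10\eps w$ lines from each class. Let $X\subset U$ with $|U|\le100\eps n$, and let $b\in\Gamma_X$ with $\|b\|_1\le2s_0$. Then $b=b'+\partial u$, where $b'\in\Gamma_X$ is supported on $\mathcal D$, $\|b'\|_1\le s_0$, $\|u\|_1\ll1$, and every line of every cell of $u$ lies in $\supp b\cup\mathcal D$ or outside $U$.
\end{lemma}

\begin{proof}
Treat the part of $b$ in each class separately. A \emph{random step} follows a link of $(a,a')$, where $a,a'$ are independent random lines of that class in the block. Start from a uniformly random line $p$ of another class. In one walk, follow links of differences adding up to the part of $b$, and then take $300$ random steps. In a second walk, take only $300$ random steps.

Since $w^{-200}\le n^{-2}$, in each walk the initial and final lines are jointly uniform up to $o(1)$ in total variation. Each walk uses a deleted line of the block, or meets $U$ at one of its other new lines, with probability $O(\eps)$. So there are two permitted walks, one of each kind, with the same initial and final lines. Subtracting them and using~\eqref{eq:link} expresses this part of $b$ by $1200$ signed lines of $\mathcal D$.
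\end{proof}

\begin{lemma}\label{lem:add}
Let $W\subset V\setminus X$ with $|W|\ll n^{0.97}$, and let $|Y|\le\eps n$. There is a multiset $R_2$ in $L_X$ with loads $O_\eps(1)$ such that every $h\in\Gamma_X\cap\{0,\pm1\}^W$ can be written as $b+\partial u$, where $u$ is integral, $|u|\le R_2$, and $b\in\Gamma_X$ vanishes on $Y$ and has $\|b\|_1\le s_0$.
\end{lemma}

\begin{proof}
On each $W\cap V_i$ take a graph of bounded degree and edge expansion at least $1$. List all their edges as $v_jv_j'$, where $1\le j\le J\ll n^{0.97}$. By the max-flow min-cut theorem, $h=\sum_jh_j(v_j-v_j')$ with $h_j\in\{0,\pm1\}$.

Choose blocks one after another at random, and delete the lines in $X\cup Y\cup W$ or in earlier blocks. This gives disjoint sets $\mathcal D_1,\dots,\mathcal D_{J+1}$, each missing at most $4\eps w$ lines per class. In every application of Lemma~\ref{lem:digits} below, $U$ consists of $X$, $W$, all the blocks, and all the lines used earlier. Apart from $X$ these number $O(n^{0.98})$.

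For $j=J,J-1,\dots,1$ we build a family of vectors $u$ with $\partial u$ supported on $\mathcal D_j\cup\mathcal D_{j+1}$. Call a line \emph{full} once it occurs in $T$ members of the family. Suppose some $b\in\Gamma_X$ of norm at most $2s_0$, supported on the lines of $\mathcal D_j$ that are not full, cannot be moved to a vector of norm at most $s_0$ on $\mathcal D_{j+1}$ by subtracting an element of the signed span of the $\partial u$. Apply Lemma~\ref{lem:digits} to $b$ and the lines of $\mathcal D_{j+1}$ that are not full, and add the resulting $u$ to the family. By Lemma~\ref{lem:span} this happens $O(w)$ times, so at most $\eps w$ lines become full. At the end delete the full lines from $\mathcal D_j$. Then apply Lemma~\ref{lem:digits} once more to move $v_j-v_j'$ to a vector $b_j'$ on $\mathcal D_j$.

Let $R_2$ consist of all the cells used, with multiplicity. Given $h$, put $b_1=0$, and use the $j$th family to move $b_j+h_jb_j'$ to a vector $b_{j+1}$ on $\mathcal D_{j+1}$. Take $b=b_{J+1}$.
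\end{proof}

\subsection{Proof of Proposition~\ref{prop:absorb}}

Choose $W$ by keeping each generic line with probability $n^{-0.03}$. We may assume that $|W|\ll n^{0.97}$ and that every generic line lies in at least $n^{0.93}$ cells whose other two lines are in $W$. Let $R_3$ be a set of $\lceil n^{0.9}\rceil$ disjoint cells inside $W$. Take $Y,S,R_1,R_2$ from Lemmas~\ref{lem:tree} and~\ref{lem:add}. Put $b'=b-\partial(R_1+R_2+R_3)$. Since $K$ is large, $ck/2\le b'\le k$ on $V\setminus X$, and $b'$ has mean $(1-O(\eps))k$.

We first solve $\partial u=b'$ fractionally. Give $\{x,y,z\}\in L_X$ the weight $b'(x)b'(y)b'(z)/(k^2n)$. The error $\zeta$ in the loads has $\|\zeta\|_\infty\ll\eps k$, and it has the same sum $n\bar\zeta$ on each class. Adding $(\zeta(x)+\zeta(y)+\zeta(z)-2\bar\zeta)/n$ to each weight leaves an error $O(\eps\|\zeta\|_\infty)$. Iterating gives an exact solution $u$. The total correction to each weight is $O(\eps k/n)$, so $0\le u\ll k/n$.

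Split each line $v$ into $b'(v)$ copies. For each cell $e=\{x,y,z\}$ of $L_X$, take each triple of copies of its lines independently with probability $u(e)\sqrt n/(b'(x)b'(y)b'(z))$. With high probability all degrees are $\sqrt n+O(n^{0.3})$, and the codegrees are at most $k$. By~\ref{T:nibble} some matching misses at most $n^{0.9}$ copies.

Cover each missed copy by a cell with its other two lines in $W$, using each line of $W$ in this role at most once. The surplus consists of the same number $s\le n^{0.9}$ of lines from each class. Add $R_1+R_2+R_3$ and remove $s$ cells of $R_3$. The resulting multiset $P$ has $h=b-\partial P\in\Lambda_X\cap\{0,\pm1\}^W$. By Lemmas~\ref{lem:add} and~\ref{lem:tree}, $h=\partial u'$ for an integer vector $u'$ with $|u'|\le R_1+R_2$. Then $P+u'$ is a multiset with load vector $b$. This proves Proposition~\ref{prop:absorb}, and with it Theorem~\ref{main}. \qed

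\end{document}
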